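\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{plaintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}

\title{A Short Proof of Bounded Generation for $S$-arithmetic Subgroups of
Isotropic Orthogonal Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erovenko and Rapinchuk showed that the $S$-arithmetic subgroups of
$\mathbf{SO}_n(f)$, $n\geqslant 5$, are boundedly generated when $f$ has Witt
index at least two, and also when $f$ is isotropic and $S$ has a
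non-Archimedean member. We give a short proof of their theorem. Its one step
factors each element of a congruence subgroup into two Eichler transformations
and two elements that each fix a vector. The only bounded generation theorem
it relies on is the one for $\SL_2$. A small addition to the argument covers
all isotropic forms in at least five variables whose $S$-rank is at least two.
\end{abstract}

\section{Introduction}

A group has \emph{bounded generation}, or property (BG), if it is the product
$C_1\cdots C_r$ of finitely many of its cyclic subgroups. For $S$-arithmetic
groups this condition has strong consequences, notably for the congruence
subgroup problem \cite{Lub95,PR92}. It was verified for $\SL_n$,
$n\geqslant3$, by Carter and Keller \cite{CK}, for Chevalley groups of higher
rank and their twisted analogues by Tavgen \cite{Tav}, and for $\SL_2$ over
rings with infinitely many units by Carter, Keller and Paige (see \cite{Mor},
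and \cite{MRS} for another proof). It fails for infinite $S$-arithmetic
subgroups of anisotropic simple groups \cite{CRRZ}. It is expected to hold in
all isotropic simple groups of higher rank, and \cite{AM25,Hea} treat some
further cases. The first examples outside the quasi-split groups are due to
Erovenko and Rapinchuk \cite{ER01,ER}. This paper gives a short proof of their
result.

\begin{maintheorem}[\cite{ER}]
Let $K$ be a number field, $S$ a finite set of places of $K$ that includes the
Archimedean places, and $f$ a nondegenerate quadratic form of dimension
$n\geqslant5$ over $K$. The $S$-arithmetic subgroups of\/ $\mathbf{SO}_n(f)$
have {\rm(BG)} in each of the following cases:
\begin{itemize}
\item[\rm(a)] $f$ is isotropic and some place in $S$ is non-Archimedean;
\item[\rm(b)] $f$ has Witt index at least two.
\end{itemize}
\end{maintheorem}

The proof in \cite{ER} lowers the dimension by looking for integral points on
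the fibers of the product map $G(a)\times G(b)\times G(a)\times G(b)\to G$.
Here $G$ is the spin group and $G(a)$, $G(b)$ are the stabilizers of two
anisotropic vectors. That argument needs a local-global principle for the
fibers of an auxiliary morphism, Witt's theorem for local lattices, and strong
approximation on two families of quadrics. In dimension five one of these
families consists of surfaces, which are handled by Galois cohomology.

We keep the induction through stabilizers from \cite{ER01,ER}, but replace two
of the four factors by a unipotent group. Let $\Gamma$ be the orthogonal group
of a suitable lattice and $U\subset\Gamma$ its group of Eichler transformations
attached to an isotropic vector. We show that a congruence subgroup $\Delta$ of
$\Gamma$ satisfies
\begin{equation}\label{eq:main}
\Delta\subset U\,\Gamma(a)\,U\,\Gamma(b).
\end{equation}
To prove this we carry the vector $gb$, for $g\in\Delta$, back to $b$ in three
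moves. An explicit element of $U$ makes its two hyperbolic coordinates coprime
and adjusts a sign at the real places. An element of $\Gamma(a)$ then makes the
first coordinate equal to $1$, and a second element of $U$ brings the vector to
$b$. Only the middle move needs an existence theorem
(\S\ref{sec:orbits}). Because the coordinates are coprime, it can be written
down at every finite place, and strong approximation for a spin group supplies
a global solution. None of the tools listed in the previous paragraph is
required, nor is Tavgen's theorem, which \cite{ER} uses to start the induction
in case (b). The proof is completed in \S\ref{sec:proof}. The Appendix, which
is not needed for it, extends the result to the remaining isotropic forms of
higher $S$-rank.

The techniques behind the three moves are classical. Moving a vector to a
standard position by unipotent isometries is the method of Eichler's criterion
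for lattices with two hyperbolic planes \cite{Eic}, \cite[Prop.~3.3]{GHS}.
Deducing the integral equivalence of two vectors from strong approximation in
a stabilizer is a method of Kneser \cite{Kn61,Kn79}; see \cite{AM20} for a
quantitative form of the work in \cite{Kn79}. Our contribution is to combine
them into the factorization \eqref{eq:main}.

\section{Preliminaries}\label{sec:prelim}

We write $\oo$ for the ring of $S$-integers of $K$. For $v\notin S$, the
valuation ring of the completion $K_v$ is $\oo_v$ and its maximal ideal is
$\mathfrak p_v$. A subscript $v$ on a space or lattice denotes completion.
Quadratic spaces are nondegenerate, and $(x|y)=f(x+y)-f(x)-f(y)$. The
reflection $\tau_z\colon x\mapsto x-(x|z)f(z)^{-1}z$ has spinor norm
$\theta(\tau_z)=f(z)$ modulo squares, and $\Or'(Z)$ is the kernel of $\theta$
on $\SO(Z)$.

Property (BG) passes to quotients and is shared by commensurable groups (see
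\cite{Mur}). We may therefore say that a quadratic space $V$ over $K$
\emph{has} (BG) if one, and hence every, $S$-arithmetic subgroup of
$\mathbf{O}(V)$ or $\mathbf{SO}(V)$ has it. Scaling the form does not affect
this. The proof rests on the following two theorems, both of which are also
used in \cite{ER}.

\begin{theorem}[{\cite{Mor}, \cite[Cor.~1.2]{MRS}}]\label{thm:sl2}
If $A$ is a ring of $S$-integers in a number field and $A^\times$ is infinite,
then $\SL_2(A)$ has {\rm(BG)}.
\end{theorem}

\begin{theorem}[{\cite[101:8 and 104:4]{OM}}]\label{thm:sa}
Let $Z$ be a quadratic space over $K$ with $\dim Z\geqslant3$.
\begin{itemize}
\item[\rm(i)] An element of $K^\times$ that is positive at each real place
where $Z$ is anisotropic is the spinor norm of an element of\/ $\SO(Z)$.
\item[\rm(ii)] {\rm(Strong approximation.)} Suppose that $Z$ is isotropic at
some place of $S$. Fix a basis of $Z$, a finite set $T$ of places outside $S$,
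and elements $h_v\in\Or'(Z_v)$ for $v\in T$. Then there is $h\in\Or'(Z)$, as
close as we wish to $h_v$ for each $v\in T$, whose matrix has entries in
$\oo_v$ for all $v\notin S\cup T$.
\end{itemize}
\end{theorem}

We now fix the notation for the inductive step. Let $(V,f)$ be an isotropic
space of dimension $n\geqslant5$. Write it as the orthogonal sum of a
hyperbolic plane and a space $W$, and choose an anisotropic vector $a\in W$.
After scaling $f$ we have $f(a)=1$, and there is a basis
$e,e',a,e_1,\dots,e_k$ of $V$, with $a,e_1,\dots,e_k\in W$ and
$k=n-3\geqslant2$, such that
\[
f\Bigl(\alpha e+\beta e'+ta+\sum x_ie_i\Bigr)
=\alpha\beta+t^2+d_1x_1^2+\dots+d_kx_k^2,\qquad d_i\in\oo\setminus\{0\}.
\]
For $w\in W$ we abbreviate $\alpha e+\beta e'+w$ to $(\alpha,\beta,w)$, and we
put $b=(1,1,0)$, so that $f(b)=1$. Let $L$ be the $\oo$-span of the basis and
$\Gamma$ the group of isometries of $V$ that map $L$ onto itself. The
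stabilizer of a vector $x$ in $\Gamma$ is denoted by $\Gamma(x)$. Set
\[
X=a^\perp,\qquad N=W\cap X,\qquad \Lambda=L\cap X,\qquad M=L\cap W.
\]
Then $L=\oo a\perp\Lambda$, so $\Gamma(a)$ is the isometry group of $\Lambda$.
Fix a nonzero nonunit $D\in\oo$ divisible by $8d_1d_2$, and let $\Delta$ be the
kernel of the action of $\Gamma$ on $L/DL$. It has finite index in $\Gamma$.

For $m\in W$ and $\lambda\in K^\times$ we have the isometries
\begin{align*}
u_m(\alpha,\beta,w)&=\bigl(\alpha,\ \beta-(w|m)-\alpha f(m),\ w+\alpha m\bigr),\\
\delta_\lambda(\alpha,\beta,w)&=(\lambda\alpha,\ \lambda^{-1}\beta,\ w),\\
\iota(\alpha,\beta,w)&=(\beta,\alpha,w).
\end{align*}
The $u_m$ are the Eichler transformations. They satisfy $u_mu_{m'}=u_{m+m'}$.
In particular $u_m$ is a square, and hence lies in $\Or'(V)$. We also have
$\iota=\tau_{e-e'}$ and $\delta_\lambda=\iota\,\tau_{e-\lambda e'}$, so
\[
\det\iota=-1,\qquad\theta(\iota)=-1,\qquad
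\det\delta_\lambda=1,\qquad\theta(\delta_\lambda)=\lambda .
\]
The maps $\iota$, $\delta_\lambda$, and $u_m$ with $m\in N$ fix $a$, and we
regard them as isometries of $X$ as well. Finally, put
\[
U=\{u_m\mid m\in M\}\subset\Gamma .
\]

\section{Orbits of the group $\Gamma(a)$}\label{sec:orbits}

In this section $y=(\alpha,\beta,w)$ is a vector of $\Lambda$ with
$c=f(y)\neq0$. We compare it with $y_0=(1,c,0)$. The orthogonal complement $Z$
of $y_0$ in $X$ has the orthogonal basis $e-ce',e_1,\dots,e_k$, so
\begin{equation}\label{eq:Z}
Z\cong\langle-c,d_1,\dots,d_k\rangle,\qquad\dim Z\geqslant3 .
\end{equation}
We identify $\Or(Z)$ with the stabilizer of $y_0$ in $\Or(X)$, over $K$ and
over each $K_v$. This respects determinants and spinor norms.

\begin{theorem}\label{thm:orbit}
Suppose that
\begin{itemize}
\item[\rm(i)] $\alpha\equiv1\pmod D$ and $\alpha\oo+\beta\oo=\oo$;
\item[\rm(ii)] $Z$ is isotropic at some place of $S$, and $\alpha$ is positive
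at each real place where $Z$ is anisotropic.
\end{itemize}
Then $\gamma y=y_0$ for some $\gamma\in\Gamma(a)$.
\end{theorem}

Condition (ii) holds whenever $Z$ is isotropic at all Archimedean places, and
the Main Theorem needs only this case. Condition (i) forces $\alpha\neq0$,
since $D$ is not a unit. We first solve the local problem.

\begin{lemma}\label{lem:local}
Assume {\rm(i)}. For each $v\notin S$ there is $\sigma_v\in\Or'(X_v)$ with
$\sigma_v\Lambda_v=\Lambda_v$ and $\sigma_vy=y_0$.
\end{lemma}

\begin{proof}
At least one of $\alpha$, $\beta$ is a unit of $\oo_v$. Put
\[
\rho=\delta_\alpha^{-1}u_{-w/\alpha}\quad\text{if }\alpha\in\oo_v^\times,
\qquad\qquad
\rho=\delta_\beta^{-1}u_{-w/\beta}\,\iota\quad\text{otherwise}.
\]
Then $\rho\Lambda_v=\Lambda_v$. Moreover $\rho y=y_0$, because $\rho y$ has the
form $(1,*,0)$ and $f(\rho y)=c$. The pair $(\det\rho,\theta(\rho))$ is
$(1,\alpha)$ in the first case and $(-1,-\beta)$ in the second.

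If $2d_1d_2\in\mathfrak p_v$, then $\alpha\in1+4\mathfrak p_v$, so $\alpha$ is
the square of a unit by Hensel's lemma \cite[63:1]{OM}. We take
$\sigma_v=\rho$.

If $2d_1d_2\in\oo_v^\times$, then $d_1x_1^2+d_2x_2^2$ represents every nonzero
element of the residue field. By Hensel's lemma, each
$\lambda\in\oo_v^\times$ is therefore $f(z_\lambda)$ for some
$z_\lambda\in\oo_ve_1+\oo_ve_2$. The reflection $r_\lambda=\tau_{z_\lambda}$
preserves $\Lambda_v$, fixes $y_0$, and has spinor norm $\lambda$. We take
$\sigma_v=r_1r_\alpha\rho$ in the first case and $\sigma_v=r_{-\beta}\,\rho$ in
the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
The element $\delta_\alpha^{-1}u_{-w/\alpha}$ of $\SO(X)$ sends $y$ to $y_0$
and has spinor norm $\alpha$. By (ii) and Theorem~\ref{thm:sa}(i), some element
of $\SO(Z)$ also has spinor norm $\alpha$. Composing the two gives
$\sigma\in\Or'(X)$ with $\sigma y=y_0$.

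Choose a finite set $T$ of places outside $S$ such that, for
$v\notin S\cup T$, we have $\sigma\Lambda_v=\Lambda_v$, and $y_0$ together with
the above basis of $Z$ is a basis of $\Lambda_v$. For $v\in T$ take $\sigma_v$
from Lemma~\ref{lem:local}. The element $h_v=\sigma_v\sigma^{-1}$ of
$\Or'(X_v)$ fixes $y_0$, so it lies in $\Or'(Z_v)$. The stabilizer of
$\Lambda_v$ is open. Hence Theorem~\ref{thm:sa}(ii) provides $h\in\Or'(Z)$ such
that $hh_v^{-1}$ preserves $\Lambda_v$ for $v\in T$, and $h$ preserves
$\Lambda_v$ for $v\notin S\cup T$.

Put $\gamma=h\sigma$, so that $\gamma y=y_0$. For $v\notin S\cup T$, both $h$
and $\sigma$ preserve $\Lambda_v$. For $v\in T$, so do both factors of
$\gamma=(hh_v^{-1})\sigma_v$. Thus $\gamma\Lambda=\Lambda$, that is,
$\gamma\in\Gamma(a)$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We begin with a standard observation, which for $\SL_2$ appears in the proof
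of \cite[Cor.~1.2]{MRS}.

\begin{lemma}\label{lem:U}
The group $U$ is contained in a product of finitely many cyclic subgroups
of\/ $\Gamma$.
\end{lemma}

\begin{proof}
Let $\oo_K$ be the ring of integers of $K$. Since its class number is finite,
$\oo=\oo_K[\epsilon^{-1}]$ for some $\epsilon\in\oo_K\cap\oo^\times$. The
elements $u_m$ with $m$ in the $\oo_K$-span of $a,e_1,\dots,e_k$ form a
finitely generated abelian group $U_0$. We have $\delta_\epsilon\in\Gamma$ and
$\delta_\epsilon u_m\delta_\epsilon^{-1}=u_{m/\epsilon}$. Therefore
$U\subset\langle\delta_\epsilon\rangle\,U_0\,\langle\delta_\epsilon\rangle$.
\end{proof}

\begin{proposition}\label{prop:factor}
Suppose that $N$ is isotropic at every Archimedean place, or that $S$ contains
a non-Archimedean place. Then $\Delta\subset U\,\Gamma(a)\,U\,\Gamma(b)$.
\end{proposition}

\begin{proof}
Let $g\in\Delta$ and $gb=(\alpha,\beta,w)$. Then
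$\alpha\equiv\beta\equiv1\pmod D$, so $\alpha\neq0$, and $\alpha\beta+f(w)=1$.
With a parameter $s\in D\oo$ to be chosen, put
\[
\lambda=(\beta-1)\,\frac{1-\alpha}{2}\in D\oo,
\qquad m=\lambda w+\alpha sa\in DM,
\]
and write
\[
u_mgb=y+ta,\qquad y=(\alpha,\beta',w')\in\Lambda,\quad t\in\oo .
\]
Modulo $\alpha$ we have $f(w)\equiv1$ and $2\lambda\equiv\beta-1$, whence
\[
\beta'\equiv\beta-(w|m)\equiv\beta-2\lambda f(w)\equiv1\pmod\alpha .
\]
So $y$ satisfies condition (i) of Theorem~\ref{thm:orbit}, whatever $s$ is.

Next, $f(y)=1-t^2$, and $t=t_0+\alpha^2s$ with $t_0$ independent of $s$. We
choose $s$ so that $t\neq\pm1$ and the space \eqref{eq:Z}, which is now
\[
Z\cong\langle t^2-1\rangle\perp N,
\]
is isotropic at every Archimedean place. If $N$ is isotropic at all these
places, we only have to avoid two values of $t$. Otherwise $K$ has a real place
and $S$ has a non-Archimedean one. Then $\oo$ is dense in
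$\prod_{v\mid\infty}K_v$ by strong approximation for $K$
\cite[Ch.~II, \S15]{CF}, and so is $t_0+\alpha^2D\oo$. We may thus impose the
nonempty open condition that $(t^2-1)d_1<0$ at every real place, and this
suffices.

Theorem~\ref{thm:orbit} now gives $\gamma\in\Gamma(a)$ with
$\gamma y=(1,1-t^2,0)$. Consequently
\[
\gamma u_mgb=(1,\ 1-t^2,\ ta)=u_{ta}b,
\]
and $g\in u_{-m}\gamma^{-1}u_{ta}\Gamma(b)$.
\end{proof}

\begin{corollary}\label{cor:step}
Under the hypothesis of Proposition~\ref{prop:factor}, if $X$ has {\rm(BG)},
then so does $V$.
\end{corollary}

\begin{proof}
The groups $\Gamma(a)$ and $\Gamma(b)$ are $S$-arithmetic subgroups of
$\mathbf O(a^\perp)$ and $\mathbf O(b^\perp)$. The reflection $\tau_{a-b}$
interchanges $a$ and $b$, so $b^\perp\cong a^\perp=X$, and both groups have
(BG). By Lemma~\ref{lem:U} and Proposition~\ref{prop:factor}, $\Delta$ lies in
a product of finitely many cyclic subgroups of $\Gamma$. Multiplying this
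product on the left by the cyclic groups generated by a set of representatives
of $\Gamma/\Delta$, we obtain all of $\Gamma$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The induction starts in dimension four. Let $Q$ be the orthogonal sum of a
hyperbolic plane and a binary space of determinant $-d$, and put
$E=K[x]/(x^2-d)$. Up to scaling, $Q$ is the space of Hermitian $2\times2$
matrices over $E$ with the determinant form. The action of $\SL_2(E)$ on these
matrices gives the familiar isogeny
$R_{E/K}(\mathbf{SL}_2)\to\mathbf{SO}(Q)$. An isogeny takes $S$-arithmetic
subgroups to $S$-arithmetic subgroups \cite[Thm.~5.9]{PR}. So
Theorem~\ref{thm:sl2} and Dirichlet's unit theorem show that
\begin{equation}\label{eq:base}
\text{$Q$ has (BG) if $|S|\geqslant2$, or if $E$ is a field in which a place of
$S$ splits.}
\end{equation}
Here, when $E=K\times K$, the theorem is applied to each of the two factors.

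In case (a) we have $|S|\geqslant2$, so every isotropic space of dimension four
has (BG). For $n\geqslant5$, Corollary~\ref{cor:step} applies with any choice
of $a$, and $X$ is isotropic of dimension $n-1$. The result follows by
induction.

In case (b) the space $W$ is isotropic. Suppose first that $n=5$. Pick a
rational prime $p$ that is not a square in $K$. As $W$ represents every element
of $K$, we can choose $a\in W$ with $f(a)=-p\det W$ (before scaling). The
binary space $N$ then has determinant $-p$ modulo squares, and scaling does not
change this. Hence $N$ is isotropic at every Archimedean place, and these
places split in $K(\sqrt p)$. By \eqref{eq:base} the space $X$ has (BG), and by
Corollary~\ref{cor:step} so does $V$. If $n\geqslant6$, choose $a$ orthogonal
to a hyperbolic plane in $W$. Then $N$ is isotropic over $K$ and $X$ has Witt
index at least two, so Corollary~\ref{cor:step} and induction finish the proof.
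\end{proof}

\appendix
\section{Appendix}

Let $i_v(f)$ be the Witt index of $f$ over $K_v$. The $S$-rank of
$\mathbf{SO}_n(f)$ is $\sum_{v\in S}i_v(f)$, and it is at least two in both
cases of the Main Theorem. For isotropic forms this weaker condition is already
enough.

\begin{plaintheorem}
Let $f$ be a nondegenerate isotropic form of dimension $n\geqslant5$ over $K$
with $\sum_{v\in S}i_v(f)\geqslant2$. Then the $S$-arithmetic subgroups of\/
$\mathbf{SO}_n(f)$ have {\rm(BG)}.
\end{plaintheorem}

\begin{proof}
By the Main Theorem we may assume that all places in $S$ are Archimedean and
that $W$ is anisotropic over $K$. We again argue by induction, starting from
dimension four.

Suppose that $S=\{v\}$, so that $W$ is anisotropic over $K$ and isotropic over
$K_v$. In dimension four this says that $E$ is a field in which $v$ splits, and
\eqref{eq:base} applies. For $n\geqslant5$, take $a$ from an orthogonal basis
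of $W$ in such a way that $N$ is still isotropic over $K_v$. If $v$ is real,
this means keeping two basis vectors on which $f$ has opposite signs. Then
Corollary~\ref{cor:step} applies.

Suppose now that $|S|\geqslant2$. Dimension four is covered by
\eqref{eq:base}. For $n\geqslant5$ it is enough to prove \eqref{eq:main} for
some choice of $a$, since the proof of Corollary~\ref{cor:step} uses nothing
else. Fix $v_1\in S$. If $v_1$ is real, take for $a$ and $e_1$ two orthogonal
anisotropic vectors of $W$ on which $f$ has the same sign at $v_1$. After
scaling, $d_1$ is positive at $v_1$.

Follow the proof of Proposition~\ref{prop:factor}. The ring $\oo$ is dense in
$\prod_{v\in S\setminus\{v_1\}}K_v$, so we can choose $s$ such that
$t\neq\pm1$ and $Z$ is isotropic at each place of $S$ other than $v_1$. If $Z$
is also isotropic at $v_1$, we conclude as before. If not, then $v_1$ is real
and $Z\cong\langle t^2-1\rangle\perp N$ is positive definite there. Hence
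\[
\alpha\beta'=(1-t^2)-f(w')<0\quad\text{at }v_1,
\]
and one of $\alpha$, $\beta'$ is positive at $v_1$. Both are congruent to $1$
modulo $D$, because $m\in DM$. Theorem~\ref{thm:orbit} therefore applies to $y$
or to $\iota y$. As $\iota\in\Gamma(a)$, in either case some
$\gamma\in\Gamma(a)$ sends $y$ to $(1,1-t^2,0)$, and the rest of the proof is
unchanged.
\end{proof}

\begin{remark}
The rank condition cannot be dropped. For isotropic $f$ with $n\geqslant5$ it
fails only when $K=\mathbb Q$, $S=\{\infty\}$, and $\pm f$ has signature
$(n-1,1)$. In that case a subgroup of finite index in $\Gamma$ maps onto a
nonabelian free group \cite{Lub96}, so $\Gamma$ does not have (BG).
\end{remark}

\end{document}
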